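\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Superirreducible polynomials]{On the existence of superirreducible polynomials over function fields and finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polynomial $f$ over a field $K$ is $k$-superirreducible if $f\circ g$ is irreducible for every nonconstant $g\in K[x]$ of degree at most $k$. We prove that such polynomials exist over every finitely generated field of characteristic zero or greater than $k$ that is not a number field. For example, $(x+1)^d-tx^d$ is $k$-superirreducible over $\mathbb{Q}(t)$ and $\mathbb{C}(t)$ for all $d\geq 6k^4$. Over a finite field, we determine the large degrees in which $k$-superirreducible polynomials occur and count them asymptotically. In the opposite direction, we answer a question of Granville and Pleasants on reducible substitutions over $\mathbb{Q}$. The proofs use Capelli's lemma, non-archimedean estimates for critical values, a Riccati equation, and the Chebotarev density theorem.
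\end{abstract}

\maketitle

\section{Introduction}

Every nonconstant polynomial becomes reducible after a suitable polynomial substitution; for instance, $f(x+xf(x))$ is always divisible by $f(x)$. Factorizations of this kind are the main source of very smooth values of integer polynomials \cite{BFMW,Schinzel67}, and they are most useful when the substitution has small degree. One would therefore like to know whether a single polynomial can resist all substitutions up to a given degree. The following terminology comes from \cite{BDFKW,Du}.

\begin{defn}
Let $K$ be a field and let $k\geq1$. A polynomial $f\in K[x]$ is \emph{$k$-superirreducible} over $K$ if $f\circ g$ is irreducible in $K[x]$ for every $g\in K[x]$ with $1\leq\deg g\leq k$.
\end{defn}

When $k\geq2$, a construction of Schinzel shows that such an $f$ has degree at least $k+2$; see \cite[Lemma 10]{Schinzel67} and \cite[Theorem 1.1]{Du}. Over an infinite field, the definition concerns a $(k+1)$-parameter family of polynomials and allows no exceptions, so Hilbert's irreducibility theorem does not supply examples. Even existence is unclear.

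\begin{question}\label{quest}
Given a field $K$ and an integer $k\geq2$, is there a $k$-superirreducible polynomial over $K$?
\end{question}

The known positive answers concern $k=2$. Over $\QQ$, Bober, Fretwell, Martin and Wooley \cite[\S6]{BFMW} found sextic examples, and Du \cite{Du} found quartic ones. Bober, Du, Fretwell, Kopp and Wooley \cite{BDFKW} counted the $2$-superirreducible polynomials over finite fields, and showed that there are none over $\QQ_p$. These examples rely on a special feature of quadratic substitutions: reducibility forces a single element to be a square, which can be tested with a norm or a character. To our knowledge, the literature contains no $3$-superirreducible polynomial over any field.

Our main result answers Question \ref{quest} for all $k$ over function fields, provided that the characteristic is not small.

\begin{thm}\label{thm:main}
Let $k\geq2$, let $F$ be a field of characteristic $p$, where $p=0$ or $p>k$, and let
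\[f_d(x)=(x+1)^d-tx^d\in F(t)[x].\]
\begin{enumerate}
\item If $p=0$, then $f_d$ is $k$-superirreducible over $F(t)$ for every $d\geq6k^4$.\vspace{.1cm}
\item If $p>k$, then $f_d$ is $k$-superirreducible over $F(t)$ whenever $p\mid d$ and the prime-to-$p$ part of $d$ is at least $6k^4$.\vspace{.1cm}
\item There are $k$-superirreducible polynomials over every finite separable extension of $F(t)$. If $p=0$, they exist in every sufficiently large degree.
\end{enumerate}
\end{thm}

Over finite fields there is an obstruction coming from monomial substitutions. We show that in large degree it is the only one. The case $k=2$ is contained in \cite[Theorem 1.1]{BDFKW}.

\begin{thm}\label{thm:finite}
Let $k\geq2$, let $q$ be a power of a prime $p$, and let $N_k(q,d)$ be the number of monic $k$-superirreducible polynomials of degree $d$ over $\FF_q$. Consider the condition
\begin{equation}\label{eq:star}
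\text{every prime $\ell\leq k$ divides }\ \frac{q^d-1}{q-1}.
\end{equation}
\begin{enumerate}
\item If \eqref{eq:star} fails, then $N_k(q,d)=0$.\vspace{.1cm}
\item If \eqref{eq:star} holds, then
\[N_k(q,d)=c_d\,\frac{q^d}{d}+O_{q,k}\Big(\frac{q^{d/2}}{d}\Big),\]
where $c_d$ is a positive rational number which, for fixed $q$ and $k$, is periodic in $d$.\vspace{.1cm}
\end{enumerate}
Consequently, $k$-superirreducible polynomials exist over $\FF_q$ if and only if $p>k$.
\end{thm}

A finitely generated field is separably generated over its prime field. So it is a finite field, a number field, or a finite separable extension of some $F(t)$, and the two theorems have the following consequence.

\begin{cor}\label{cor:fg}
Let $K$ be a finitely generated field that is not a number field. If the characteristic of $K$ is zero or greater than $k$, then there is a $k$-superirreducible polynomial over $K$.
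\end{cor}

\begin{rem}
We do not settle Question \ref{quest} for number fields, or for function fields of characteristic $0<p\leq k$. Our argument over function fields needs both a derivation and tame ramification.
\end{rem}

At the other extreme, Granville and Pleasants \cite{GP} asked whether every irreducible $f\in\QQ[x]$ admits infinitely many $g\in\QQ[x]$ with $\deg g<\deg f$ and $f\circ g$ reducible, where the $g$ must be distinct up to replacing $x$ by a polynomial in $x$. The answer is no for trivial reasons if $\deg f\leq2$. It is yes for cubics by \cite[Theorem 3.2]{BFMW}, where the higher degrees are left open. We show that it is yes in all of them.

\begin{thm}\label{thm:GP}
Let $K$ be an infinite field, for example $K=\QQ$, and let $f\in K[x]$ be irreducible of degree $d\geq3$.
\begin{enumerate}
\item The $g\in K[x]$ of degree $d-1$ for which $f\circ g$ is reducible are Zariski dense in the space of polynomials of degree less than $d$.\vspace{.1cm}
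\item Among them there is an infinite set in which no two members have the form $g_0\circ h_1$ and $g_0\circ h_2$ with $g_0,h_1,h_2\in\overline{K}[x]$ and $\deg g_0\geq2$.
\end{enumerate}
\end{thm}

To prove Theorem \ref{thm:main}, we relate reducibility to the critical values of $g$. If $\alpha$ is a root of $f_d$ and $f_d\circ g$ is reducible, then there is a nontrivial idempotent $e(x)$ modulo $g(x)-\alpha$. We estimate the size of $e$ on the sets $\{|g|\leq1\}$ in two ways. A discriminant gives a lower bound that grows linearly with the degree of $\alpha$. On the other hand, $e$ can be large only at places where $\alpha$ meets a critical value of $g$, and a differential equation satisfied by $\alpha$ shows that few of these places contribute. This use of a derivation to limit multiple zeros goes back to Stothers and Mason \cite{Mason,Stothers}, and is familiar from B\"uchi's problem over function fields \cite{SV}.

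The paper is organized as follows. Section \ref{sec:tools} contains the algebraic and local lemmas on idempotents. We prove Theorem \ref{thm:main} in Section \ref{sec:ff}, Theorem \ref{thm:finite} in Section \ref{sec:finite}, and Theorem \ref{thm:GP} in Section \ref{sec:GP}.

\section{Critical Values and Idempotents}\label{sec:tools}

All of our results start from Capelli's lemma; see \cite[Theorem 22]{SchinzelBook} or \cite[\S2]{BDFKW}.

\begin{lem}\label{lem:capelli}
Let $f\in K[x]$ be irreducible with a root $\alpha$, and let $g\in K[x]$ be nonconstant. Then $f\circ g$ is irreducible over $K$ if and only if $g-\alpha$ is irreducible over $K(\alpha)$.
\end{lem}

For the rest of this section, $g$ is a polynomial of degree $j\geq2$ with leading coefficient $a$ over a field $E$ of characteristic zero or greater than $j$. Its \emph{critical values} are the elements $g(\gamma)\in\overline{E}$ with $g'(\gamma)=0$. We suppose that $\alpha\in E$ is not a critical value and that
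\[g-\alpha=AB\]
for some nonconstant $A,B\in E[x]$. Then $A$ and $B$ are coprime, so there is a unique $e\in E[x]$ with
\[\deg e<j,\qquad e\equiv1\pmod A,\qquad e\equiv0\pmod B.\]
We call $e$ the \emph{idempotent} of the factorization. It is nonconstant. Let $x_1,\dots,x_j$ be the roots of $g(x)-y$ in an algebraic closure of $E(y)$, and set
\[D(y)=\prod_{i\neq i'}\big(e(x_i)-e(x_{i'})\big)\in E[y].\]
By the theorem on symmetric functions, $D$ is a universal integer polynomial in $y$, $1/a$, and the coefficients of $g$ and $e$. It vanishes at every critical value of $g$, and it is unchanged when we make the same linear substitution in $g$ and $e$. Our first lemma shows that $D$ is nonzero for a factorization of minimal degree. The last step of its proof is the standard descent of a tame decomposition; compare \cite{FM}.

\begin{lem}\label{lem:minimal}
Suppose that $g$ has coefficients in a subfield $E_0$ of $E$. If $D=0$, then there is $g_1\in E_0[x]$ with $2\leq\deg g_1<j$ such that $g_1-\alpha$ is reducible over $E$.
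\end{lem}

\begin{proof}
The extension $E(x)/E(g)$ is separable of degree $j$, and the conjugates of $e$ are the $e(x_i)$. So $D=0$ means that $E(g,e)\neq E(x)$. A subfield of $E(x)$ containing $E$ and a nonconstant polynomial is generated by a polynomial \cite[Theorem 4]{SchinzelBook}. Hence $E(g,e)=E(h)$ for some $h\in E[x]$ of degree $b\geq2$, which we take to be monic with $h(0)=0$. Write $g=g_1\circ h$ and $e=e_1\circ h$. Since $h$ is surjective on $\overline{E}$, the rational functions $g_1$ and $e_1$ have no finite poles. They are therefore polynomials, and
\[0<\deg e_1<\deg g_1<j.\]
Let $\rho$ be the remainder of $e_1(e_1-1)$ on division by $g_1-\alpha$. Then $\rho\circ h$ has degree less than $j$ and is divisible by $g-\alpha$, so $\rho=0$. Thus $g_1-\alpha$ divides $e_1(e_1-1)$ without dividing either factor, and so it is reducible.

It remains to show that $g_1\in E_0[x]$. Let $c=\deg g_1$ and write $h=\sum h_ix^i$. The polynomial $g-ah^c$ has degree at most $j-b$. So for $1\leq i<b$, the coefficient of $x^{j-i}$ in $g/a$ is $ch_{b-i}$ plus an integer polynomial in $h_{b-1},\dots,h_{b-i+1}$. As $c\neq0$ in $E$, induction gives $h\in E_0[x]$. Expanding $g$ in powers of $h$ then gives $g_1\in E_0[x]$.
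\end{proof}

Now fix a non-archimedean absolute value on $\overline{E}$ whose residue characteristic is zero or greater than $j$. We write $|z|^+=\max\{1,|z|\}$, call $z$ \emph{integral} if $|z|\leq1$, and denote reduction by a bar. The Gauss norm $\|P\|$ of a polynomial is the largest absolute value of a coefficient. It is multiplicative, and it equals the supremum of $|P|$ on the integral elements of $\overline{E}$. We measure the idempotent by
\[\|e\|_g=\sup\big\{|e(x)|\,:\,x\in\overline{E},\ |g(x)|\leq1\big\}.\]
Evaluating $D$ at integral points shows that
\begin{equation}\label{eq:Dbound}
\|D\|\leq\|e\|_g^{\,j(j-1)}.
\end{equation}
The next lemma says that $e$ is small unless $\alpha$ is close to a critical value.

\begin{lem}\label{lem:ebound}
Let $v$ be a critical value of $g$ for which $|\alpha-v|$ is least. Then
\[\|e\|_g\leq\max\Big\{1,\frac{|\alpha|^+}{|\alpha-v|}\Big\}.\]
\end{lem}

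\begin{proof}
Let $P=g-\alpha$. By Lagrange interpolation, $e$ is the sum over the roots $\beta$ of $A$ of
\[\ell_\beta(x)=\frac{P(x)}{(x-\beta)P'(\beta)}=\prod_{\beta'\neq\beta}\frac{x-\beta'}{\beta-\beta'},\]
where $\beta'$ runs over the other roots of $P$. So it is enough to bound each $\ell_\beta$. Let $\beta_1\neq\beta$ be a root of $P$ nearest to $\beta$, and let $R=|\beta_1-\beta|$. The product above shows that $|\ell_\beta(x)|\leq1$ when $|x-\beta|\leq R$.

Consider the polynomial
\[H(X)=\frac{P\big(\beta+(\beta_1-\beta)X\big)}{(\beta_1-\beta)P'(\beta)}=X\prod_{\beta'\neq\beta}\Big(1-\frac{\beta_1-\beta}{\beta'-\beta}X\Big).\]
It has integral coefficients, and its reduction has degree between $2$ and $j$. By our assumption on the residue characteristic, the reduction of $H'$ is nonconstant. Hence $H'$ has an integral root, since otherwise it would reduce to the constant $H'(0)=1$. Thus $g$ has a critical point $\gamma$ with $|\gamma-\beta|\leq R$, and
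\[|\alpha-v|\leq|P(\gamma)|=|\gamma-\beta|\,|P'(\beta)|\,|\ell_\beta(\gamma)|\leq R\,|P'(\beta)|.\]
So if $|x-\beta|>R$ and $|g(x)|\leq1$, then $|\ell_\beta(x)|\leq|P(x)|/(R|P'(\beta)|)\leq|\alpha|^+/|\alpha-v|$.
\end{proof}

We say that $g$ is \emph{centered} if its coefficient of $x^{j-1}$ is zero. The following fact is well known in the study of critical heights (see \cite{Ingram}, for example), and we include the short proof.

\begin{lem}\label{lem:reduction}
Suppose that $g$ is centered and that its critical values are integral. Let $c\in\overline{E}$ satisfy $|c|^j=|a|$. Then $G(X)=g(X/c)$ has integral coefficients and unit leading coefficient, and $\|e\|_g=\|e(X/c)\|$.
\end{lem}

\begin{proof}
The leading coefficient of $G$ is a unit. Let $b$ be a root of $G$ of largest absolute value, and suppose that $|b|>1$. Then $H(X)=G(bX)/b^j$ is centered, has integral coefficients and unit leading coefficient, and vanishes at $1$. Its critical values reduce to zero, so all $j-1$ critical points of $\overline{H}$ are roots of $\overline{H}$. A root of multiplicity $\mu$ is a critical point of multiplicity exactly $\mu-1$. Hence $\overline{H}$ has only one distinct root, and so it is a nonzero multiple of $(X-1)^j$. This polynomial is not centered, a contradiction.

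Therefore the roots of $G$, and so its coefficients, are integral. It follows that $|G(X)|\leq1$ if and only if $|X|\leq1$, which gives the last assertion.
\end{proof}

When the scaling factor $c$ cannot be chosen in $E$, we can improve on \eqref{eq:Dbound}.

\begin{lem}\label{lem:twist}
Suppose that the absolute value on $E$ is $2^{-\ord}$ for a discrete valuation $\ord\colon E^*\to\ZZ$. Suppose also that $g$ is centered, that its critical values are integral, and that $j\nmid\ord(a)$. If $\|e\|_g\leq1$, then $\|D\|\leq1/2$.
\end{lem}

\begin{proof}
Let $c$ and $G$ be as in Lemma \ref{lem:reduction}, and let $e_1(X)=e(X/c)$. Both $G$ and $e_1$ have integral coefficients. In either polynomial, a nonzero coefficient of $X^i$ has valuation in $\ZZ-i\ord(a)/j$. So it can be a unit only if $i$ is divisible by $\nu=j/\gcd(j,\ord(a))$, and $\nu>1$. Thus $\overline{G}$ and $\overline{e}_1$ are polynomials in $X^\nu$. If $\xi$ is a root of $\overline{G}(X)-y$ and $\zeta$ is a primitive $\nu$th root of unity, then $\zeta\xi$ is a different root, and $\overline{e}_1(\zeta\xi)=\overline{e}_1(\xi)$. Hence $\overline{D}=0$. Since $D\in E[y]$, this gives $\|D\|\leq1/2$.
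\end{proof}

\section{The function field case}\label{sec:ff}

Until the last subsection, $F$ is an algebraically closed field of characteristic $p$, where $p=0$ or $p>k\geq2$, and $K$ is a function field in one variable over $F$ of genus $\mathfrak{g}$. We fix $t\in K$ such that $t$ and $t-1$ each have a simple zero, and we let $n=[K:F(t)]$. We also fix an integer $m$, nonzero in $F$, with
\begin{equation}\label{eq:m}
m\geq(6n+4\mathfrak{g})k^4,
\end{equation}
and we set
\[s=t^{1/m},\qquad L=K(s),\qquad \alpha=\frac{1}{s-1}.\]
Then $[L:K]=m$ by Eisenstein's criterion. Let $K_0=K$ if $p=0$, and let $K_0=K^p$ otherwise. We will deduce Theorem \ref{thm:main} from the following statement.

\begin{thm}\label{thm:explicit}
For every $g\in K_0[x]$ with $1\leq\deg g\leq k$, the polynomial $g-\alpha$ is irreducible over $L$.
\end{thm}

\subsection{A minimal counterexample}
Suppose that Theorem \ref{thm:explicit} is false, and let $g$ be a counterexample of least degree $j$, so that $2\leq j\leq k$. After a translation by an element of $K_0$, we may assume that $g$ is centered. Its critical points and critical values have degree at most $k-1$ over $K_0$. They are therefore separable over $K_0$, and $\alpha$ is not a critical value. Fix a factorization $g-\alpha=AB$ over $L$, and let $a$, $e$ and $D$ be as in Section \ref{sec:tools}. Then $D\neq0$ by Lemma \ref{lem:minimal}. Let
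\[\Delta(y)=\prod_v(y-v)\in K[y],\qquad r=\deg\Delta\leq k-1,\]
where $v$ runs over the distinct critical values of $g$ other than $0$ and $-1$.

We write $w$ for a place of $K/F$ and $W$ for a place of $L/F$. The valuations $\ord_w$ and $\ord_W$ have value group $\ZZ$, the absolute values are $2^{-\ord_w}$ and $2^{-\ord_W}$, and logarithms are to base $2$. For each $W$ we fix an extension of $|\cdot|_W$ to $\overline{K}$.

\begin{defn}
A place $w$ is \emph{large} if $\|\Delta\|_w>1$. It is \emph{twisted} if it is not large and $j\nmid\ord_w(a)$. All other places are \emph{good}.
\end{defn}

Above a place that is not large, all critical values of $g$ are integral. At a good place, we may moreover take $c\in K$ in Lemma \ref{lem:reduction}. Let $S$ be the set of zeros and poles of $t$, and define
\[\eta=\sum_w\log\|\Delta\|_w,\qquad\tau=\#\{w\notin S: w\text{ is twisted}\}.\]
Since $\Delta$ is monic, $\eta$ is a sum of nonnegative integers, and there are at most $\eta$ large places.

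A place $w\notin S$ has $m$ unramified places $W$ above it, at which the residues of $s$ are the $m$ distinct $m$th roots of $\overline{t}$. Hence the residues of $\alpha$ at these places are distinct points of $\mathbb{P}^1(F)\setminus\{0,-1\}$.

\begin{lem}\label{lem:positive}
We have $\eta+\tau\geq1$.
\end{lem}

\begin{proof}
Let $w$ be a simple zero of $t-1$, so that $w\notin S$. At the place $W\mid w$ where $\overline{s}=1$, we have $\ord_W(\alpha)=-1$. Suppose that $w$ is good, and let $G(X)=g(X/c)$ be as in Lemma \ref{lem:reduction} with $c\in K$. Then every root of $G-\alpha$ has valuation $-1/j$ at $W$. So $G-\alpha$ is irreducible over $L$, a contradiction. Thus $w$ is large or twisted.
\end{proof}

We will obtain incompatible upper and lower bounds for
\[\Lambda=\sum_W\lambda_W,\qquad\text{where}\quad\lambda_W=\log\max\{1,\|e\|_{g,W}\}.\]
For $W$ not above $S$, let
\begin{equation}\label{eq:delta}
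\delta_W=\log\frac{\|\Delta\|_W\,(|\alpha|_W^+)^r}{|\Delta(\alpha)|_W}=\sum_{\Delta(v)=0}\log\frac{|\alpha|^+_W\,|v|^+_W}{|\alpha-v|_W}.
\end{equation}
Every term of the last sum is nonnegative.

\begin{lem}\label{lem:first}
The numbers $\lambda_W$ and $\delta_W$ have the following properties.
\begin{enumerate}
\item The places above $S$ contribute at most $2n$ to $\Lambda$.
\item If $W$ is not above $S$, then $\lambda_W\leq\delta_W$.
\item If $w\notin S$, then $\delta_W>0$ for at most $r$ places $W\mid w$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W$ lie above $w\in S$. Set $b=0$ if $w$ is a pole of $t$, and $b=-1$ if it is a zero. Then $\alpha$ is integral at $W$, and $\ord_W(\alpha-b)=|\ord_W(s)|$. Rescale the valuation on $\overline{K}$ so that it extends $\ord_w$. Then $\alpha-b$ has valuation $|\ord_w(t)|/m$, which lies strictly between $0$ and $1/k$ by \eqref{eq:m}. For a critical value $v$, either $v=b$ or the valuation of $v-b$ is a rational number with denominator less than $k$. Hence $|v-b|_W\neq|\alpha-b|_W$, and so $|\alpha-v|_W\geq|\alpha-b|_W$. Lemma \ref{lem:ebound} now gives $\lambda_W\leq|\ord_W(s)|$. Statement (1) follows, since $\sum_W|\ord_W(s)|=\sum_w|\ord_w(t)|=2n$.

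If $W$ is not above $S$, then $|\alpha-v|_W=|\alpha|_W^+$ for $v\in\{0,-1\}$. So (2) follows from Lemma \ref{lem:ebound} and \eqref{eq:delta}.

For (3), scale $\Delta$ to have Gauss norm $1$ at $w$, and regard it as a binary form of degree $r$. Then $\delta_W>0$ exactly when the residue of $\alpha$ at $W$ is a zero of the reduced form. This form has at most $r$ zeros in $\mathbb{P}^1(F)$, and the residues of $\alpha$ are distinct.
\end{proof}

\subsection{The upper bound}
Since $t$ has a simple zero, $dt\neq0$. Let $\partial=t\,\frac{d}{dt}$, extended to the separable closure of $K$. Then $\partial s=s/m$, and so $\alpha$ satisfies the Riccati equation
\begin{equation}\label{eq:riccati}
\partial\alpha=-\frac{\alpha^2+\alpha}{m}.
\end{equation}
Let $\kappa_w=\max\{0,\ord_w(dt/t)\}$ and $\kappa=\sum_w\kappa_w$. The divisor of $dt/t$ has degree $2\mathfrak{g}-2$, and its poles are simple and lie in $S$. Therefore
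\begin{equation}\label{eq:kappa}
\kappa\leq2\mathfrak{g}-2+2n.
\end{equation}
As $\partial z=dz/(dt/t)$, every $z\in K$ satisfies
\begin{equation}\label{eq:derivative}
\ord_w(\partial z)\geq\ord_w(z)-1-\kappa_w,\qquad\text{and}\quad\ord_w(\partial z)\geq-\kappa_w\ \text{ if $z$ is integral}.
\end{equation}
If $w\notin S$, the same bounds hold for $z\in L$ at each $W\mid w$, because $W$ is unramified.

For a polynomial $P$, let $P^\partial$ be the result of applying $\partial$ to its coefficients. Define
\[\Delta^*(y)=\Delta^\partial(y)-\frac{y^2+y}{m}\,\Delta'(y),\qquad\Theta=\prod_{\Delta(v)=0}\Delta^*(v)\in K.\]
Then $\deg\Delta^*\leq r+1$, and $\Delta^*(\alpha)=\partial(\Delta(\alpha))$ by \eqref{eq:riccati}. Differentiating the equation $\Delta(v)=0$ gives
\begin{equation}\label{eq:starv}
\Delta^*(v)=-\Delta'(v)\Big(\partial v+\frac{v^2+v}{m}\Big)
\end{equation}
for each root $v$ of $\Delta$.

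\begin{lem}\label{lem:theta}
We have $\Theta\neq0$.
\end{lem}

\begin{proof}
Otherwise, since $\Delta$ has simple roots, \eqref{eq:starv} shows that $\partial v=-(v^2+v)/m$ for some critical value $v\notin\{0,-1\}$. If $p>0$, then $v$ is separable over $K^p$, so $\partial v=0$ and $v^2+v=0$, a contradiction. If $p=0$, then $u=1+1/v$ is nonzero and satisfies $\partial u=u/m$. Hence $\partial(u/s)=0$ and $u/s\in F^*$. But then $K(v)=L$, whereas $[K(v):K]<k<m$.
\end{proof}

Let $\varepsilon_w=\kappa_w+1$ if $w$ is large, and let $\varepsilon_w=\kappa_w$ otherwise. By \eqref{eq:derivative}, we have $\|\Delta^*\|_w\leq2^{\varepsilon_w}\|\Delta\|_w$. Choose $b,b^*\in K^*$ with
\[|b|_w=\|\Delta\|_w^{-1},\qquad|b^*|_w=2^{-\varepsilon_w}\|\Delta\|_w^{-1},\]
and let $P_w$ and $P_w^*$ be the binary forms of degrees $r$ and $r+1$ obtained by homogenizing $b\Delta$ and $b^*\Delta^*$. Their coefficients are integral at $w$. Their resultant is $\pm b^{r+1}(b^*)^r\Theta$, so its valuation
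\[\theta_w=(2r+1)\log\|\Delta\|_w+r\varepsilon_w+\ord_w(\Theta)\]
is a nonnegative integer. Since $\sum_w\ord_w(\Theta)=0$ and $\sum_w\varepsilon_w\leq\kappa+\eta$, we obtain
\begin{equation}\label{eq:theta}
\theta:=\sum_w\theta_w\leq(3r+1)\eta+r\kappa.
\end{equation}

\begin{lem}\label{lem:second}
Let $w\notin S$ and let $W\mid w$.
\begin{enumerate}
\item We have $\delta_W\leq\theta_w+1$.
\item If $w$ is good and $\kappa_w=\theta_w=0$, then $\lambda_W=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims are clear if $\delta_W=0$, so assume that $\delta_W>0$. In particular, $r\geq1$.

For (1), write $\alpha=\alpha_1/\alpha_0$ with $\alpha_0,\alpha_1\in L$ and $\max\{|\alpha_0|_W,|\alpha_1|_W\}=1$. The resultant of $P_w$ and $P_w^*$ lies in the ideal of the local ring at $W$ generated by their values at $(\alpha_0,\alpha_1)$. The first value has valuation $\delta_W$. By \eqref{eq:derivative}, the second has absolute value
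\[\frac{|b^*|_W\,|\partial(\Delta(\alpha))|_W}{(|\alpha|_W^+)^{r+1}}\leq\frac{2^{1+\kappa_w-\varepsilon_w}\,|\Delta(\alpha)|_W}{\|\Delta\|_W\,(|\alpha|^+_W)^{r}}\leq2^{1-\delta_W}.\]
Hence $\theta_w\geq\delta_W-1$.

For (2), note that $\alpha$ is integral at $W$, because the roots of $\Delta$ are integral and $\delta_W>0$. Let $G(X)=g(X/c)$ be as in Lemma \ref{lem:reduction}, with $c\in K$. Rescaling $A(X/c)$ and $B(X/c)$ by constants gives
\begin{equation}\label{eq:factor}
G-\alpha=A_1B_1,
\end{equation}
where $A_1,B_1\in L[X]$ have integral coefficients and unit leading coefficients. If their reductions are coprime, then $UA_1+VB_1=1$ for some integral polynomials $U$ and $V$ with $\deg V<\deg A_1$. In this case $e(X/c)=VB_1$ is integral, and $\lambda_W=0$ by Lemma \ref{lem:reduction}.

Suppose instead that the reductions have a common root $\xi\in F$. Differentiate \eqref{eq:factor} with respect to $X$, and also apply $\partial$ to its coefficients. Since $\kappa_w=0$, the derivation $\partial$ preserves integrality at $W$, and we find that
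\[\overline{G}(\xi)=\overline{\alpha},\qquad\overline{G'}(\xi)=0,\qquad\overline{G^\partial}(\xi)=\overline{\partial\alpha}.\]
The leading coefficient of $G'$ is a unit, so $\xi$ is the residue of a root $\gamma$ of $G'$. The critical value $v=G(\gamma)$ has the same residue as $\alpha$. Hence $v\notin\{0,-1\}$, and $v$ is a root of $\Delta$. Moreover, $\partial v=G^\partial(\gamma)+G'(\gamma)\,\partial\gamma=G^\partial(\gamma)$ has the same residue as $\partial\alpha$. Now \eqref{eq:riccati} and \eqref{eq:starv} give $|\Delta^*(v)|_W<1$. The other factors of $\Theta$ are integral, so $\theta_w=\ord_w(\Theta)>0$, a contradiction.
\end{proof}

Adding up the local estimates gives a bound whose coefficients do not depend on $m$.

\begin{prop}\label{prop:upper}
We have $\Lambda\leq2n+r\big((6r+3)\eta+\tau+(2r+1)\kappa\big)$.
\end{prop}

\begin{proof}
Let $\mathcal{B}$ be the set of places $w\notin S$ that are large or twisted, or that satisfy $\kappa_w>0$ or $\theta_w>0$. Then $\#\mathcal{B}\leq\eta+\tau+\kappa+\theta$. By Lemma \ref{lem:second}(2), only the places above $S\cup\mathcal{B}$ contribute to $\Lambda$. So Lemmas \ref{lem:first} and \ref{lem:second}(1) give
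\[\Lambda\leq2n+r\sum_{w\in\mathcal{B}}(\theta_w+1)\leq2n+r(2\theta+\eta+\tau+\kappa).\]
Now apply \eqref{eq:theta}.
\end{proof}

\subsection{The lower bound}
The polynomial $D$ gives a bound in the other direction that grows with $m$.

\begin{prop}\label{prop:lower}
We have $m\eta+(m-r)\tau\leq j(j-1)\Lambda$.
\end{prop}

\begin{proof}
Since $D$ vanishes at the critical values of $g$, we can write $D=\Delta D_1$ with $D_1\in L[y]$ nonzero. The product formula, applied to a nonzero coefficient of $D_1$, shows that $\sum_W\log\|D_1\|_W\geq0$. Hence
\[\sum_W\log\|D\|_W\geq\sum_W\log\|\Delta\|_W=m\eta.\]
On the other hand, $\log\|D\|_W\leq j(j-1)\lambda_W$ for every $W$, by \eqref{eq:Dbound}. Above each twisted place $w\notin S$ there are at least $m-r$ places with $\lambda_W=0$, by Lemma \ref{lem:first}. At these places $\ord_W(a)=\ord_w(a)$, so Lemma \ref{lem:twist} gives $\log\|D\|_W\leq-1$. Therefore
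\[\sum_W\log\|D\|_W\leq j(j-1)\Lambda-(m-r)\tau.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
We have $\eta+\tau\geq1$ by Lemma \ref{lem:positive}. So Propositions \ref{prop:upper} and \ref{prop:lower} imply that
\[(m-r)(\eta+\tau)\leq k(k-1)\big(2n+r(2r+1)(3+\kappa)\big)(\eta+\tau).\]
Let $C=2\mathfrak{g}+2n+1$. Then $3+\kappa\leq C$ by \eqref{eq:kappa}, and $r(2r+1)\leq(k-1)(2k-1)\leq2k^2-5$. Hence
\[m\leq k-1+k(k-1)(2k^2C-1)<2Ck^4\leq(6n+4\mathfrak{g})k^4.\]
This contradicts \eqref{eq:m}, so there is no counterexample.
\end{proof}

\subsection{Main function field result}
We now return from $g-\alpha$ to $f_d\circ g$.

\begin{cor}\label{cor:fd}
Let $K$, $t$ and $m$ be as above. Let $d=m$ if $p=0$, and let $d=p^im$ for some $i\geq1$ otherwise. Then $f_d=(x+1)^d-tx^d$ is $k$-superirreducible over $K$.
\end{cor}

\begin{proof}
Let $\sigma^d=t$. Then $1/(\sigma-1)$ is a root of $f_d$, and $[K(\sigma):K]=d$ by Eisenstein's criterion. So $f_d$ is irreducible. If $p=0$, the claim follows from Lemma \ref{lem:capelli} and Theorem \ref{thm:explicit}.

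Suppose that $p>0$. Let $Q=p^i$, and choose $\sigma$ so that $\sigma^Q=s$. Since $K/F(t)$ is separable, we have $K=K^Q(t)$. Hence $z\mapsto z^Q$ is an isomorphism from $K(\sigma)$ onto $K^Q(s)=L$. For $g\in K[x]$, this isomorphism carries $g-1/(\sigma-1)$ to $\tilde{g}-\alpha$, where $\tilde{g}\in K^p[x]$ has the same degree as $g$. So the claim again follows from Lemma \ref{lem:capelli} and Theorem \ref{thm:explicit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Now let $F$ be any field of characteristic zero or greater than $k$. A polynomial that is $k$-superirreducible over a field remains so over any subfield containing its coefficients. Thus (1) and (2) follow from Corollary \ref{cor:fd} for $K=\overline{F}(t)$, where $n=1$ and $\mathfrak{g}=0$.

For (3), let $K_1$ be a finite separable extension of a rational function field $F(u)$, and let $K$ be a compositum of $K_1$ and $\overline{F}$. Then $K/\overline{F}(u)$ is finite and separable, so it has finitely many branch points. The ring $F[u]$ has infinitely many monic, separable, irreducible polynomials. Choose two of them, $\pi_1\neq\pi_2$, that vanish at no branch point, and set
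\[t=\frac{\pi_1}{\pi_1-\pi_2},\qquad\text{so that}\qquad t-1=\frac{\pi_2}{\pi_1-\pi_2}.\]
Then $t\in K_1$, and each of $t$ and $t-1$ has a simple zero in $K$. Hence Corollary \ref{cor:fd} applies for every sufficiently large $m$ that is nonzero in $F$.
\end{proof}

\section{The finite field case}\label{sec:finite}

In this section we write $Q=q^d$ and $R=(Q-1)/(q-1)$. By Lemma \ref{lem:capelli}, $d\,N_k(q,d)$ is the number of $\alpha$ with $\FF_q(\alpha)=\FF_Q$ such that $g-\alpha$ is irreducible over $\FF_Q$ for all $g$ in the finite set
\[\mathcal{G}=\{g\in\FF_q[x]:1\leq\deg g\leq k\}.\]

\subsection{The obstruction}
The next lemma extends the arguments given in \cite[\S3.1]{BDFKW} for $\ell=2$ and $\ell=p$.

\begin{lem}\label{lem:obstruction}
If some prime $\ell\leq k$ does not divide $R$, then $N_k(q,d)=0$.
\end{lem}

\begin{proof}
The group $\FF_Q^*/\FF_q^*$ has order $R$, so each of its elements is an $\ell$th power. Hence every $\alpha\in\FF_Q$ has the form $a\beta^\ell$ with $a\in\FF_q^*$ and $\beta\in\FF_Q$. Then $ax^\ell-\alpha$ has the root $\beta$.
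\end{proof}

\subsection{A simultaneous cycle}
Assume that \eqref{eq:star} holds. Since $R\equiv1\pmod p$, this forces $p>k$. Let $M$ be the splitting field over $\FF_q(y)$ of all of the polynomials $g(x)-y$ with $g\in\mathcal{G}$, and let $\Gamma=\Gal(M/\FF_q(y))$. Let $\Gamma_0$ be the subgroup fixing the constant field of $M$, and let $\Gamma_d$ be the coset of $\Gamma_0$ acting on the constants by $c\mapsto c^Q$. Finally, let $C_d$ be the set of elements of $\Gamma_d$ that permute the roots of $g(x)-y$ in a single cycle for every $g\in\mathcal{G}$.

We do not need to compute $\Gamma$. It is enough to find one element of $C_d$, and we find one in a decomposition group at infinity. We use the Hull--Dobell criterion \cite[Theorem 1]{HD}: the map $i\mapsto Qi+c$ is a single cycle on $\ZZ/j\ZZ$ provided that $\gcd(c,j)=1$, that every prime factor of $j$ divides $Q-1$, and that $4\mid Q-1$ if $4\mid j$.

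\begin{prop}\label{prop:cycle}
The set $C_d$ is nonempty.
\end{prop}

\begin{proof}
Let $z^{k!}=y$, and let $\zeta\in\overline{\FF}_q$ be a primitive root of unity of order $k!$. Suppose that $g\in\mathcal{G}$ has degree $j$ and leading coefficient $a$. For each of the $j$ solutions $b\in\overline{\FF}_q$ of $ab^j=1$, Hensel's lemma gives a unique root of $g(x)-y$ of the form
\[x_b=z^{k!/j}\big(b+O(1/z)\big)\in\overline{\FF}_q((1/z)).\]
So we may regard $M$ as a subfield of $\overline{\FF}_q((1/z))$. The automorphism
\[\phi\colon\sum_ic_iz^i\longmapsto\sum_ic_i^Q\,\zeta^iz^i\]
fixes $\FF_q(y)$ and restricts to an element of $\Gamma_d$. It sends $x_b$ to $x_{\omega b^Q}$, where $\omega=\zeta^{k!/j}$ is a primitive $j$th root of unity.

Fix one solution $b_0$. Since $b_0^j\in\FF_q^*$, we have $b_0^{q-1}=\omega^h$ for some integer $h$, and so $b_0^Q=b_0\omega^{hR}$. If we label the roots by writing $b=b_0\omega^i$, then $\phi$ acts by
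\[i\longmapsto Qi+hR+1\pmod j.\]
By \eqref{eq:star}, every prime factor of $j$ divides $R$. Thus it divides $Q-1$ and does not divide $hR+1$. Moreover, $q-1$ and $R$ are both even, so $4\mid Q-1$. Hence $\phi$ acts as a single cycle by the Hull--Dobell criterion. Since $\phi$ does not depend on $g$, its restriction to $M$ lies in $C_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Statement (1) is Lemma \ref{lem:obstruction}, so assume \eqref{eq:star}. Let $\alpha\in\FF_Q$, and suppose that $\alpha$ is not one of the $O_{q,k}(1)$ critical values of members of $\mathcal{G}$. Then the place $y=\alpha$ is unramified in $M\FF_Q/\FF_Q(y)$. Its Frobenius elements restrict to elements of $\Gamma_d$, and their cycle type on the roots of $g(x)-y$ is the factorization type of $g-\alpha$ over $\FF_Q$. So all of the $g-\alpha$ are irreducible exactly when these Frobenius elements lie in the conjugation-stable set $C_d$.

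By the Chebotarev density theorem for places of degree one \cite[Proposition 6.4.8]{FJ}, the number of such $\alpha$ is
\[\frac{\#C_d}{\#\Gamma_0}\,Q+O(Q^{1/2}).\]
The implied constant is bounded in terms of $\#\Gamma$ and the genus of $M$, neither of which depends on $d$. Only $O(Q^{1/2})$ elements of $\FF_Q$ lie in a proper subfield. This proves (2) with $c_d=\#C_d/\#\Gamma_0$, which is positive by Proposition \ref{prop:cycle} and depends only on the coset $\Gamma_d$.

Finally, we have seen that \eqref{eq:star} forces $p>k$. Conversely, if $p>k$, then \eqref{eq:star} holds whenever $k!\mid d$. Indeed, let $\ell\leq k$ be prime. If $q\equiv1\pmod\ell$, then $R\equiv d\equiv0\pmod\ell$. Otherwise $\ell\mid Q-1$ because $(\ell-1)\mid d$, and so $\ell\mid R$. Thus $N_k(q,d)>0$ for all large multiples $d$ of $k!$.
\end{proof}

\section{Reducible substitutions over the rationals}\label{sec:GP}

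Let $K$ be an infinite field, let $f\in K[x]$ be irreducible of degree $d\geq3$, let $\alpha$ be a root of $f$, and let $L=K(\alpha)$. As observed in \cite[\S3]{BFMW}, each generator $\beta$ of $L/K$ determines a unique $g_\beta\in K[x]$ with
\[\deg g_\beta<d,\qquad g_\beta(\beta)=\alpha.\]
If $\deg g_\beta\geq2$, then $f\circ g_\beta$ is reducible by Lemma \ref{lem:capelli}. What was left open is whether infinitely many of these substitutions are essentially different. We settle this by linearizing at the trivial substitution $g_\alpha=x$.

\begin{proof}[Proof of Theorem \ref{thm:GP}]
Choose a basis to identify $L$ with $\mathbb{A}^d(K)$, and let $V\cong\mathbb{A}^d$ be the space of polynomials of degree less than $d$. Let $U\subseteq\mathbb{A}^d$ be the open subvariety on which $1,\beta,\dots,\beta^{d-1}$ are linearly independent. It contains $\alpha$. By Cramer's rule, $\beta\mapsto g_\beta$ is a morphism $\Phi\colon U\to V$ defined over $K$.

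We compute the differential of $\Phi$ at $\alpha$ over the ring $K[\epsilon]/(\epsilon^2)$. Let $b\in L$, and write $\Phi(\alpha+\epsilon b)=x+\epsilon h(x)$ with $h\in V(K)$. Evaluating at $\alpha+\epsilon b$ gives
\[\alpha=\alpha+\epsilon\big(b+h(\alpha)\big),\]
so $h(\alpha)=-b$. Hence the differential $b\mapsto h$ is injective, and therefore bijective. So $\Phi$ is \'etale at $\alpha$, and in particular dominant. Since $K$ is infinite, $U(K)$ is dense in $U$, and so $\Phi(U(K))$ is dense in $V$. It remains dense after we discard the polynomials of degree less than $d-1$. This proves (1).

For (2), consider the compositions $g_0\circ h$ over $\overline{K}$ with $\deg g_0=d_1\geq2$, $\deg h=d_2\geq2$ and $d_1d_2=d-1$. We may take $h$ to be monic with $h(0)=0$. So these compositions lie in a subvariety of $V$ of dimension at most $d_1+d_2\leq d_1d_2<d$. Likewise, for a fixed $g$, the polynomials $g(\lambda x+\mu)$ lie in a subvariety of dimension at most $2<d$. By (1), we can therefore choose $g_1,g_2,\ldots\in K[x]$ of degree $d-1$ one at a time, so that each $f\circ g_i$ is reducible, each $g_i$ is indecomposable over $\overline{K}$, and no $g_i$ is obtained from an earlier one by a linear substitution over $\overline{K}$. If $g_i=g_0\circ h_1$ and $g_{i'}=g_0\circ h_2$ with $\deg g_0\geq2$, then $h_1$ and $h_2$ are linear by indecomposability. Hence $i=i'$.
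\end{proof}

\end{document}
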